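\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CV}{\mathcal V}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CU}{\mathcal U}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\title[Local behavior of cyclic $\ell$-covers]{Sharp error terms and sharp thresholds for the local behavior of cyclic $\ell$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count cyclic extensions of $\F_q(X)$ of prime degree $\ell\mid q-1$, with conductor of degree $n$ and prescribed behavior at a set of places $\CV$ that may grow with $n$. For fixed $\CV$, Bucur, David, Feigon, Kaplan, Lal\'in, Ozman and Wood obtained the error term $O(q^{(1/2+\varepsilon)n})$. We give an error term that is uniform in $\CV$. For odd $\ell$ and fixed $\CV$ it has the optimal exponent $1/3$, and for $\ell\ge5$ its dependence on $\CV$ is optimal as well. We then determine how many places behave independently. Every pattern of Frobenius elements has the expected frequency up to $\ell^{|\CV|}=q^{(1/2-\varepsilon)n}$, and $1/2$ is sharp. Almost every pattern has the expected frequency up to $\ell^{|\CV|}=q^{(1-\varepsilon)n}$, and $1$ is sharp. Both ranges are uniform in $q$, and we apply them to the points on cyclic covers.
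\\
\\
{\bf Keywords:} cyclic covers, function field extensions, local conditions, error terms, cutoff
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Let $\ell$ be a prime, let $q\equiv1\pmod\ell$ be a prime power, and put $K=\F_q(X)$. This paper is about the extent to which different places of $K$ behave independently in a random cyclic extension of degree $\ell$. As in \cite{BDF}, an extension comes with an identification of its Galois group with $\Z/\ell\Z$. It is therefore a character $\chi$ of the absolute Galois group of $K$ with values in the group $\mu_\ell\subset\C^\times$ of $\ell$th roots of unity. Let $\CF_n$ be the set of such characters with conductor of degree $n$. For $n\ge2$ they correspond to cyclic covers $C\to\PP^1$ of genus $g=(\ell-1)(n-2)/2$. We always take $n$ even when $\ell=2$.

We write $|v|=q^{\deg v}$ for a place $v$, and $\deg W=\sum_{v\in W}\deg v$ for a finite set of places $W$. Let $\CV_R,\CV_S,\CV_I$ be disjoint finite sets of places with union $\CV$. Let $N(n;\CV_R,\CV_S,\CV_I)$ count the members of $\CF_n$ that are ramified at $\CV_R$, split at $\CV_S$ and inert at $\CV_I$. In these three cases we put, respectively,
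\[
c_v=\frac{\ell-1}{|v|+\ell-1},\qquad c_v=\frac{|v|}{\ell(|v|+\ell-1)},\qquad c_v=\frac{(\ell-1)|v|}{\ell(|v|+\ell-1)}.
\]
The main theorem of Bucur, David, Feigon, Kaplan, Lal\'in, Ozman and Wood \cite[Theorem 1.1]{BDF} states that
\begin{equation}\label{source}
N(n;\CV_R,\CV_S,\CV_I)=C_\ell\Big(\prod_{v\in\CV}c_v\Big)q^nP_{\CV_R,\CV_S,\CV_I}(n)+\mathcal E(n;\CV_R,\CV_S,\CV_I),
\end{equation}
with $\mathcal E=O(q^{(1/2+\varepsilon)n})$ when $q$ and $\CV$ are fixed. Here $C_\ell>0$, and $P_{\CV_R,\CV_S,\CV_I}$ is a monic polynomial of degree $\ell-2$ plus a term that depends only on $n$ modulo $\ell$. The periodic term appears in the residue computation of \cite{BDF}, where it is absorbed into the constant coefficient. We recall the definition of the main term in Section \ref{sec:series}.

Our first result bounds $\mathcal E$ for all $\CV$ at once.

\begin{thm}\label{thm:error}
Fix $q$ and $\ell$. Let $m=n-\deg\CV_R\ge0$ and $D=\deg(\CV_S\cup\CV_I)$, and put
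\[
E_2=\frac D2,\qquad E_3=\max\Big\{\frac m3,\ \frac m4+\frac D2\Big\},\qquad E_\ell=\frac m3+\frac{(\ell-1)D}{6}\quad(\ell\ge5).
\]
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$,
\[
\mathcal E(n;\CV_R,\CV_S,\CV_I)\ll_{q,\ell,\varepsilon}q^{\min\{m/2,\,E_\ell\}+\varepsilon(n+D)}.
\]
\item[(b)] If $\ell\ge3$ and the three sets are fixed, then $\limsup_{n\to\infty}|\mathcal E(n;\CV_R,\CV_S,\CV_I)|^{1/n}=q^{1/3}$.
\item[(c)] Let $\ell\ge5$ and $0<\delta<1$. Let $n\to\infty$, and let $v$ be any place whose degree $D$ satisfies $\ell\mid D$ and $(\ell-1)D\sim\delta n$. Then
\[
\max_{n-\ell^2\le n'\le n}|\mathcal E(n';\varnothing,\{v\},\varnothing)|=q^{n/3+(\ell-1)D/6+o(n)}.
\]
\end{enumerate}
\end{thm}

The exponent in (c) sweeps out the whole interval from $n/3$ to $n/2$. Thus, for $\ell\ge5$ and $\CV_R=\varnothing$, the exponent $\min\{n/2,E_\ell\}$ is the best possible for sets of degree at most $D$, whatever the ratio $D/n$.

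Next we ask how many places can be prescribed. Unless we say otherwise, implied constants from now on depend only on $\ell$ and on the small parameters $\varepsilon,\eta$, and not on $q$. In Theorems \ref{thm:every}--\ref{thm:points}, $n$ is assumed large in terms of $\ell$.

\begin{thm}\label{thm:every}
\begin{enumerate}
\item[(a)] Let $0<\varepsilon<1/2$. Suppose that
\[
\ell^{|\CV_S|+|\CV_I|}\le q^{(1/2-\varepsilon)n},\qquad\deg\CV_R\le\varepsilon n,\qquad\deg\CV\le(n\log q)^{1+\varepsilon/20}.
\]
Then
\[
\frac{N(n;\CV_R,\CV_S,\CV_I)}{|\CF_n|}=\Big(\prod_{v\in\CV}c_v\Big)\Big(1+O\Big(\frac{\log n+\deg\CV_R}{n}\Big)\Big).
\]
\item[(b)] The constant $1/2$ is optimal for every $q$ and $\ell$. For fixed $q$ and all large even $n$, there is a set $\CV_S$ with $\ell^{|\CV_S|}\asymp n^\ell q^{n/2}$ and $\deg\CV_S\ll_q n\log n$ such that
\[
\frac{N(n;\varnothing,\CV_S,\varnothing)}{|\CF_n|}\gg n\prod_{v\in\CV_S}c_v.
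\]
\end{enumerate}
\end{thm}

If we allow a few exceptional patterns, the range doubles, and the threshold no longer depends on which places are chosen. Let $\chi(v)\in\mu_\ell$ be the value of $\chi$ on the Frobenius at $v$, with $\chi(v)=0$ if $v$ ramifies. For a finite set of places $W$, let $\nu_W$ be the law of independent random variables $(Y_v)_{v\in W}$ with
\[
\Prob(Y_v=0)=\frac{\ell-1}{|v|+\ell-1},\qquad\Prob(Y_v=\zeta)=\frac{|v|}{\ell(|v|+\ell-1)}\quad(\zeta\in\mu_\ell).
\]
Let $d(n,W)\in[0,1]$ be the total variation distance between $\nu_W$ and the law of $(\chi(v))_{v\in W}$, where $\chi$ is uniform in $\CF_n$.

\begin{thm}\label{thm:cutoff}
There is a constant $A=A(\ell)$ with the following property. Let $W$ be any finite set of places, and put
\[
s=n-|W|\log_q\ell,\qquad\Lambda=1+\log_q(1+\deg W).
\]
If $s\ge A\Lambda\log n$, then $d(n,W)\ll\Lambda/s$. In all cases, $d(n,W)\ge1-O(n^{\ell-2}q^s)$.

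In particular, suppose that $n\to\infty$ and $\deg W\le q^{o(n/\log n)}$, with $q$ varying arbitrarily. Then
\[
d(n,W)\longrightarrow\begin{cases}0&\text{if }\ell^{|W|}\le q^{(1-\varepsilon)n},\\ 1&\text{if }\ell^{|W|}\ge q^{(1+\varepsilon)n}.\end{cases}
\]
\end{thm}

So independence persists until there are nearly as many patterns as extensions. Some condition on $\deg W$ is needed, because infinitely many places split in every member of the finite set $\CF_n$.

Finally we turn to points on covers. Let $X_1,\dots,X_{q+1}$ be independent random variables taking the values $1,\ell,0$ with the probabilities $c_v$ that a place of degree one is ramified, split, inert. By \cite[Theorem 1.3]{BDF}, the distribution of $\#C(\F_q)$ agrees with that of $\sum X_i$ up to an additive error $O(1/g)$, for fixed $q$. We make this error relative and uniform in $q$, so that it also covers point counts of probability as small as $\ell^{-q-1}$. The cover $C$ is attached to a uniform $\chi\in\CF_n$, which is the weighting used in \cite[Section 5]{BDF}.

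\begin{thm}\label{thm:points}
Put $n_q=(q+1)\log\ell/\log q$.
\begin{enumerate}
\item[(a)] If $n\ge(2+\varepsilon)n_q$, then for every integer $j$,
\[
\Prob(\#C(\F_q)=j)=\Big(1+O\Big(\frac1g\Big)\Big)\Prob(X_1+\dots+X_{q+1}=j).
\]
\item[(b)] Let $W$ consist of the $q+1$ places of degree one. There is $A'=A'(\ell)$ such that $d(n,W)\ll1/(n-n_q)$ for $n\ge n_q+A'\log q$, while $d(n,W)=1-O(1/q)$ for $n\le n_q-\ell$.
\end{enumerate}
\end{thm}

For example, the $q+1$ fibers of a hyperelliptic curve over $\PP^1(\F_q)$ become jointly independent at genus $\frac{(q+1)\log2}{2\log q}+O(\log q)$.

\subsection{Relation to previous work and outline of the paper}

The limiting distribution of $\#C(\F_q)$ was found by Kurlberg and Rudnick \cite{KR} for $\ell=2$, and by Bucur, David, Feigon and Lal\'in \cite{BDFL} on components of the moduli space. The results of \cite{BDF} were extended to elementary abelian groups by Meisner \cite{Mei}, and to $q\not\equiv1\pmod\ell$ by Bary-Soroker and Meisner \cite{BSM}. He \cite{He} finds the leading term for all abelian groups over all global function fields, with fixed local conditions.

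The dependence of the error on the prescribed places was raised as a question in \cite[Section 1.1]{BDF}. The closest earlier result is due to Bucur, Costa, David, Guerreiro and Lowry-Duda \cite{BCD}, who proved $\mathcal E\ll q^{(1/2+\varepsilon)n+\varepsilon\deg v}$ for a single place $v$. The exponent $m/2$ in Theorem \ref{thm:error}(a) is the direct extension of their bound. Over number fields, explicit dependence on the primes was obtained by Frei and Widmer \cite{FW}.

We use class field theory in the manner of Wright \cite{Wri} and Wood \cite{Woo}. Proposition \ref{prop:dual} is a finite form of the Poisson summation of Frei, Loughran and Newton \cite{FLN}. Continuing an Euler product by extracting $L$-functions goes back to Estermann \cite{Est}. It was applied to cyclic number fields by Lee and Oh \cite{LO} and to abelian ones by Alberts \cite{Alb}. The exponent $1/3$ for fixed $\CV$ is what that method suggests, and the point of Theorem \ref{thm:error} is the exact dependence on $\CV$.

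Interpolating between the trivial bound and Weil's bound on primes is a device of Bhowmick and L\^e \cite{BL} and Gorodetsky \cite{Gor}. Character sums with a given number of prime factors were studied by Porritt \cite{Por}. The passage from square-root cancellation to a cutoff follows the $L^2$ method, as used by Lubetzky and Peres \cite{LP} for Ramanujan graphs. The example in Theorem \ref{thm:every}(b) is modeled on the classical fact that inert primes split in ring class fields.

Three questions remain open here. We do not prove that the dependence on $D$ in Theorem \ref{thm:error} is optimal for $\ell\le3$. We do not know whether the constant $2$ in Theorem \ref{thm:points}(a) is needed. For odd $\ell$, if one records only splitting types rather than Frobenius elements, we locate the threshold of Theorem \ref{thm:cutoff} only up to an absolute constant (Proposition \ref{prop:types}).

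Section \ref{sec:setup} expresses the counts through Euler products, and Section \ref{sec:L} estimates these products. Theorems \ref{thm:error}, \ref{thm:every} and \ref{thm:cutoff} are proved in Section \ref{sec:ext}, and Theorem \ref{thm:points} in Section \ref{sec:points}.

\section{Background and setup}\label{sec:setup}

\subsection{Notation}
We put $k=\ell-1$, and $Z(u)=1/((1-u)(1-qu))$ is the zeta function of $K$. Note that $q\ge3$. Products over places include the place at infinity, and in a local factor at $w$ we write $x=u^{\deg w}$.

Throughout, $R$ and $U$ are disjoint finite sets of places, at which we require $\chi$ to be ramified and unramified respectively. We put
\[
W=R\cup U,\qquad\Delta=\deg W,\qquad D=\deg U,\qquad m=n-\deg R,\qquad\Lambda=1+\log_q(1+\Delta).
\]
The symbol $[u^m]F$ denotes the coefficient of $u^m$ in $F$.

\subsection{From extensions to character sums}
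Let
\[
\CU_U=\{a\in K^\times/K^{\times\ell}:\ \ell\mid w(a)\text{ for all }w\notin U\}.
\]
It contains the $\ell$ classes of $\F_q^\times$, which we call \emph{constant}. Every divisor of degree zero is principal. Hence the valuations at $U$ identify $\CU_U$ modulo constants with
\[
\Big\{(e_v)\in(\Z/\ell\Z)^U:\ \sum_v e_v\deg v=0\Big\}.
\]
So $|\CU_U|=\ell^{|U|+e}$, where $e=1$ if $\ell\mid\deg v$ for all $v\in U$, and $e=0$ otherwise. For $z\in\mu_\ell^U$ we put $z^a=\prod_{v\in U}z_v^{v(a)}$. Two classes $a$ define the same character $z\mapsto z^a$ exactly when they differ by a constant.

Fix an identification of the $\ell$th roots of unity in $\F_q$ with $\mu_\ell$, and let $\chi_a$ be the Kummer character of $a$. For $w\notin U$, the value $\chi_a(w)$ is the $\ell$th power residue symbol of $a$ at $w$. We put
\[
t_a(w)=\sum_{i=1}^{k}\chi_a(w)^i\in\{k,-1\}.
\]

\begin{prop}\label{prop:dual}
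Let $T$ be a finite set of places disjoint from $U$, and let $z\in\mu_\ell^U$. The number of $\mu_\ell$-valued characters that ramify exactly at $T$ and satisfy $\chi(v)=z_v$ for all $v\in U$ is
\[
\ell^{-|U|}\sum_{a\in\CU_U}z^a\prod_{w\in T}t_a(w).
\]
\end{prop}

\begin{proof}
Let $\mathbf J$ be the id\`ele group. By class field theory we are counting continuous characters of $\mathbf J/K^\times\mathbf J^\ell$. Let $\mathbf A$ be the image in $\mathbf J/\mathbf J^\ell$ of the open subgroup $\prod_{v\in U}K_v^\times\times\prod_{w\notin U}\mathcal O_w^\times$. The kernel of $\mathbf A\to\mathbf J/K^\times\mathbf J^\ell$ is the image of $\CU_U$. The cokernel is the quotient of $\Z/\ell\Z$ by the degrees of the places in $U$, which has order $\ell^e$.

A continuous character $\psi$ of $\mathbf A$ therefore comes from $\ell^e$ global characters if it is trivial on $\CU_U$, and from none otherwise. In both cases the number is $\ell^{-|U|}\sum_{a\in\CU_U}\psi(a)$.

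Our conditions say that $\psi$ equals $z_v^{v(\cdot)}$ on $K_v^\times$ for $v\in U$, is one of the $k$ nontrivial powers of the residue symbol on $\mathcal O_w^\times$ for $w\in T$, and is trivial at all other places. Summing over these $\psi$ gives the formula.
\end{proof}

Taking $U=\varnothing$, we see that at most $\ell k^{|T|}$ characters ramify exactly at $T$. Let $\omega(\chi)$ be the number of ramified places. For $j=1,2$ and $n\ge1$ it follows that
\begin{equation}\label{crude}
\sum_{\chi\in\CF_n}j^{\omega(\chi)}\le\ell\,[u^n]Z(u)^{jk}\ll n^{jk-1}q^n.
\end{equation}

\subsection{Generating series}\label{sec:series}
For $a\in\CU_U$ define
\[
F_a(u)=\prod_{w\notin W}\big(1+t_a(w)u^{\deg w}\big),\qquad S_a(m)=[u^m]F_a(u),\qquad\tau_a=\prod_{w\in R}t_a(w).
\]
Note that $|\tau_a|\le\tau_1=k^{|R|}$. Let $N(n;R,z)$ count the $\chi\in\CF_n$ that are ramified at every place of $R$ and satisfy $\chi(v)=z_v$ on $U$. Summing Proposition \ref{prop:dual} over $T\supseteq R$ gives
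\begin{equation}\label{dual}
N(n;R,z)=\ell^{-|U|}\sum_{a\in\CU_U}z^a\tau_aS_a(m).
\end{equation}
We will see that $F_a$ has poles on $|u|=1/q$ only when $a$ is constant. For $m\ge0$ put
\[
M_a(m)=-\sum_{|u|=1/q}\Res\frac{F_a(u)}{u^{m+1}},\qquad M(n;R,U)=\ell^{-|U|}\sum_{a\text{ constant}}\tau_aM_a(m).
\]
For $R=\CV_R$ and $U=\CV_S\cup\CV_I$, the count $N(n;\CV_R,\CV_S,\CV_I)$ is the sum of \eqref{dual} over $k^{|\CV_I|}$ vectors $z$. The main term of \eqref{source} is $k^{|\CV_I|}M(n;R,U)$.

\section{Kummer characters and $L$-functions}\label{sec:L}

Let $L(u,\chi)=\prod_w(1-\chi(w)u^{\deg w})^{-1}$, and put
\[
\CL_a(u)=\prod_{i=1}^kL(u,\chi_a^i),\qquad\CZ_a(u)=Z(u)\CL_a(u).
\]
If $a$ is constant, then $\chi_a(w)=\xi^{\deg w}$ for some $\xi\in\mu_\ell$, with $\xi=1$ only for $a=1$, and $\CL_a(u)=\prod_iZ(\xi^iu)$.

If $a$ is not constant, then $\chi_a$ is ramified, with conductor of some degree $D_a\le D$. By Weil's theorem \cite[Chapter 9]{Ros}, each $L(u,\chi_a^i)$ with $1\le i\le k$ is then a polynomial of degree $D_a-2$ with all zeros on $|u|=q^{-1/2}$. Writing $\log L(u,\chi_a^i)=\sum_d\lambda_du^d/d$, we obtain
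\begin{equation}\label{weil}
\lambda_d=\sum_{\deg w\mid d}\chi_a^i(w)^{d/\deg w}\deg w,\qquad|\lambda_d|\le\min\{q^d+1,\ (D_a-2)q^{d/2}\}.
\end{equation}

Fix $0<\eta<1/20$. We write $\Omega$ for a quantity $\exp(B(1+\Delta)^{1-\eta/2})$, where $B=B(\ell,\eta)$ may change from line to line. For $\eta\le\sigma\le1$, H\"older's inequality gives
\begin{equation}\label{holder}
\sum_{w\in W}|w|^{-\sigma}\le|W|^{1-\sigma/2}\Big(\sum_w|w|^{-2}\Big)^{\sigma/2}\ll\Delta^{1-\eta/2}.
\end{equation}

\begin{lem}\label{lem:size}
If $a$ is not constant and $|u|=q^{-\sigma}$ with $|\sigma-1/2|\ge\eta$, then
\[
\log|\CL_a(u)|=k(D_a-2)\max\{0,\tfrac12-\sigma\}\log q+O(D^{1-\eta}).
\]
\end{lem}

\begin{proof}
For $\sigma\ge1/2+\eta$, the bound \eqref{weil} gives
\[
|\log L(u,\chi_a^i)|\le\sum_{d\ge1}\min\{2q^{d/2},D\}q^{-\eta d}\le2D^{1-\eta}\sum_{d\ge1}q^{-\eta d/2}\ll D^{1-\eta}.
\]
The location of the zeros gives $|L(u,\chi_a^i)|=|q^{1/2}u|^{D_a-2}|L(1/(q\bar u),\chi_a^i)|$. This reduces the case $\sigma\le1/2-\eta$ to the first one.
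\end{proof}

\begin{lem}\label{lem:half}
For every $a\in\CU_U$ we have $S_a(m)=M_a(m)+O(\Omega q^{(1/2+\eta)m})$. If $a$ is not constant, then $M_a(m)=0$.
\end{lem}

\begin{proof}
The local factor of $F_a/\CL_a$ is a polynomial in $x$. It equals $1+O(|x|^2)$ for $w\notin W$ and $1+O(|x|)$ for $w\in W$. So $F_a/\CL_a$ is holomorphic for $|u|<q^{-1/2}$, and
\begin{equation}\label{first}
F_a(u)/\CL_a(u)\ll\exp\Big(O\Big(\sum_{w\in W}|u|^{\deg w}\Big)\Big)\qquad(|u|\le q^{-1/2-\eta}).
\end{equation}
By \eqref{holder} and Lemma \ref{lem:size}, we have $F_a\ll\Omega$ on the circle $|u|=q^{-1/2-\eta}$. Now apply the residue theorem to $F_a(u)/u^{m+1}$ on this circle.
\end{proof}

To go past $|u|=q^{-1/2}$ we extract further factors. For $\ell\ge5$ let $b$ be the integer $k(k-1)/3$.

\begin{lem}\label{lem:factor}
Define $H_a$ by
\[
F_a(u)=H_a(u)\CL_a(u)\times\begin{cases}Z(u^2)^{-1}&\text{if }\ell=2,\\ \CZ_a(u^2)^{-1}\CL_a(u^3)&\text{if }\ell=3,\\ \CZ_a(u^2)^{-k/2}\CZ_a(u^3)^b&\text{if }\ell\ge5.\end{cases}
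\]
Then $H_a$ is holomorphic and $O(\Omega)$ on $|u|\le q^{-1/4-\eta}$, and on $|u|\le q^{-\eta}$ if $\ell=2$. Moreover $H_a(q^{-1/3})$ is positive, and its logarithm is $O(1+|W|)$.
\end{lem}

\begin{proof}
Let $w\notin W$ and $t=t_a(w)$. The local factor of $F_a/\CL_a$ at $w$ is $(1+kx)(1-x)^k$ if $t=k$, and $1-x^\ell$ if $t=-1$. For $\ell=2$ both equal $1-x^2$. For odd $\ell$, the logarithm of this factor is, in both cases,
\[
-(t+1)x^2+tx^3+O(x^4)\quad(\ell=3),\qquad-\tfrac k2(t+1)x^2+b(t+1)x^3+O(x^4)\quad(\ell\ge5).
\]
The local factors of $\CL_a(u^j)$ and $\CZ_a(u^j)$ have logarithms $tx^j+O(x^{2j})$ and $(t+1)x^j+O(x^{2j})$. Hence the local factor of $H_a$ at $w\notin W$ is $1+O(|x|^4)$, and it is $1$ if $\ell=2$. At $w\in W$ it is $1+O(|x|)$.

Each local factor is one of finitely many rational functions of $x$, holomorphic for $|x|<1$ and positive for $0\le x<1$. The lemma follows from \eqref{holder} and $\sum_w|w|^{-1-4\eta}\ll1$.
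\end{proof}

The loss $\Omega$ is far too large for Theorem \ref{thm:cutoff}. It can be avoided when the number of prime factors is small. Put
\[
S_a(m,j)=[u^my^j]\prod_{w\notin W}\big(1+y\,t_a(w)u^{\deg w}\big).
\]

\begin{lem}\label{lem:few}
If $a$ is not constant, $n\ge2$ and $0\le m\le n$, then $|S_a(m,j)|\le4n(2kq^\Lambda)^jq^{m/2}$.
\end{lem}

\begin{proof}
Let $p_{d,i}$ be the sum of $t_a(w)^i$ over the places $w\notin W$ of degree $d$. We claim that
\[
|p_{d,i}|\le(kq^{\Lambda+d/2})^i/d.
\]
For $i\ge2$ this follows from the trivial bound $k^i(q^d+1)/d$. For $i=1$ we use \eqref{weil}. Places of degree less than $d$ contribute at most $2q^{d/2}$ to $\lambda_d$, and those in $W$ at most $\Delta$. Therefore $d|p_{d,1}|\le k(\Delta q^{d/2}+\Delta)\le kq^{\Lambda+d/2}$.

The product defining $S_a(m,j)$ equals $\exp\big(\sum_{d,i}(-1)^{i-1}p_{d,i}y^iu^{di}/i\big)$. Its coefficients are thus bounded in absolute value by those of
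\[
\exp\Big(\sum_{d,i\ge1}\frac{(kq^\Lambda y)^i(q^{1/2}u)^{di}}{di}\Big).
\]
At $kq^\Lambda y=1/2$ and $q^{1/2}u=1-1/n$, this series is at most $\exp(\log2\cdot\log n)\le n$. Since $(1-1/n)^{-m}\le4$, the lemma follows.
\end{proof}

\section{$\ell$-cyclic extensions}\label{sec:ext}

\subsection{The error term}

\begin{proof}[Proof of Theorem \ref{thm:error}]
In this proof constants may depend on $q$.

(a) By \eqref{dual} and $|\CU_U|\le\ell^{|U|+1}$,
\[
|\mathcal E|\le\ell k^{|W|}\max_a|S_a(m)-M_a(m)|.
\]
Only boundedly many places have $|w|^\eta<k$, and $\Delta\le n+D$. Hence $k^{|W|}\Omega\ll q^{2\eta(n+D)}$, and Lemma \ref{lem:half} gives the exponent $m/2$.

For the exponent $E_\ell$ we integrate over a circle $|u|=q^{-\sigma}$, chosen as follows.
\[
\begin{array}{l|c|c}
&\sigma&\text{bound for }F_a\text{ on the circle}\\ \hline
\ell=2&\eta&\Omega q^{D/2}\\
\ell\ge3,\ a\text{ constant}&1/3+\eta&\Omega\\
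\ell=3,\ a\text{ not constant}&1/4+\eta&\Omega q^{D/2}\\
\ell\ge5,\ a\text{ not constant}&1/3+\eta&\Omega q^{kD/6}
\end{array}
\]
The bounds come from Lemmas \ref{lem:size} and \ref{lem:factor}. Inside each circle the only poles of $F_a$ lie on $|u|=1/q$. Indeed, $Z(u^2)^{-1}$ is a polynomial, $\CZ_a(u^2)^{-1}$ is holomorphic for $|u|<q^{-1/4}$, and the factor in $u^3$ is holomorphic for $|u|<q^{-1/3}$. In the third line that last factor is a polynomial. So $S_a(m)-M_a(m)$ is at most a constant times $q^{\sigma m}$ times the listed bound. Taking $\eta$ small proves (a).

(b) Put $u_0=q^{-1/3}$. The series $\sum_n\mathcal E(n;\CV_R,\CV_S,\CV_I)u^n$ is $u^{\deg R}$ times a linear combination of the $F_a$, minus a function that is holomorphic at $u_0$. The coefficient of $F_1$ is positive. By Lemma \ref{lem:factor}, $F_1$ has a pole at $u_0$ of exact order $2$ if $\ell=3$, and $\ell b$ if $\ell\ge5$. For $a\ne1$ the order is at most $0$ and $b$, respectively. So the series is singular at $u_0$. Together with (a), this shows that its radius of convergence is $u_0$.

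(c) Here $R=\varnothing$ and $U=\{v\}$. Since $\ell\mid D$, there are $\ell k$ nonconstant classes $a$, all with $D_a=D$. Let $G$ be $\ell^{-1}$ times the sum of their series $F_a$. By the second line of the table,
\begin{equation}\label{EG}
\mathcal E(n';\varnothing,\{v\},\varnothing)=[u^{n'}]G+O(\Omega q^{(1/3+\eta)n'}).
\end{equation}
The polynomial $Q(u)=(1-qu^3)^b/(1-u/u_0)$ has degree $3b-1<\ell^2$. The only possible pole of $QG$ in $|u|\le q^{-1/4-\eta}$ is a simple one at $u_0$. So Lemmas \ref{lem:size} and \ref{lem:factor} give
\begin{equation}\label{QG}
[u^n]QG=\kappa q^{n/3}+O(\Omega q^{(1/4+\eta)n+kD/4}),
\end{equation}
where
\[
\kappa=\frac{Z(u_0^2)^{-k/2}}{\ell(1-1/q)^b}\sum_{a\text{ not constant}}H_a(u_0)\,\CL_a(u_0)\,\CL_a(u_0^2)^{-k/2}\,\CL_a(1/q)^b.
\]
For real $u$ we have $\CL_a(u)=\prod_{i\le k/2}|L(u,\chi_a^i)|^2$. Every term of the sum is therefore positive, and the same two lemmas give $|\kappa|=q^{kD/6+o(n)}$.

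Now $n/3+kD/6$ exceeds $n/4+kD/4$ by $(1-\delta+o(1))n/12$, and exceeds $n/3$ by $(\delta+o(1))n/6$. For $\eta$ small in terms of $\delta$, the errors in \eqref{EG} and \eqref{QG} are thus negligible. By \eqref{QG}, one of the coefficients $[u^{n'}]G$ with $n-\ell^2\le n'\le n$ has absolute value $\gg|\kappa|q^{n/3}$. This proves the lower bound in (c), and (a) gives the upper bound.
\end{proof}

\subsection{The main term}
When $W$ grows, the lower coefficients of the polynomial in \eqref{source} grow too, and we must control them. Put $\rho=e^{1/(4\Lambda)}$, so that $\rho<1.3<q^{1/3}$. The places of degree $d$ in $W$ have total degree at most $\min\{q^d+1,\Delta\}$. Splitting each sum at $d=\Lambda$ gives
\begin{equation}\label{mertens}
\sum_{w\in W}\frac{\rho^{\deg w}\deg w}{|w|}\ll\Lambda,\qquad\sum_{w\in W}\frac{\rho^{\deg w}}{|w|}\ll\log(2\Lambda),\qquad\prod_{w\in W}\Big(1+\frac k{|w|}\Big)\ll\Lambda^k.
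\end{equation}
The $\nu_W$-probability that $Y_w=0$ exactly for $w\in R$ is
\[
p(R)=k^{|R|}q^{-\deg R}\prod_{w\in W}(1+k/|w|)^{-1}.
\]
Each pattern $(R,z)$ has $\nu_W$-probability $\ell^{-|U|}p(R)$. Put $C_\ell'=C_\ell$ for odd $\ell$, and $C_2'=2C_2$.

\begin{lem}\label{lem:main}
We have $C_\ell'\asymp1$. If $\Lambda\le n$ and $\deg R\le n$, then
\[
M(n;R,U)=C_\ell'\,\ell^{-|U|}p(R)\,q^nn^{k-1}\Big(1+O\Big(\frac{\Lambda+\deg R}n\Big)\Big).
\]
\end{lem}

\begin{proof}
Put $y=qu$. Then $F_1=(1-y)^{-k}f(y)h(y)$, where
\[
f(y)=(1-u)^{-k}\prod_w(1+kx)(1-x)^k,\qquad h(y)=\prod_{w\in W}(1+kx)^{-1}.
\]
The function $f$ is holomorphic and bounded on $|y|\le q^{1/3}$, and $f(1)\asymp1$. The constant of \cite{BDF} is $C_\ell=f(1)/(k-1)!$.

On the disc $|y-1|\le1/(4\Lambda)$ we have $|1+kx|\ge1/2$. For $\deg w=1$ this holds because $\re y>0$, and for $\deg w\ge2$ because $k|x|\le(q-1)(1.3/q)^2<1/2$. By \eqref{mertens}, $h'/h\ll\Lambda$ on this disc, so $h(y)\ll h(1)$ there. Cauchy's estimate gives $fh=\sum_j\gamma_j(1-y)^j$ with $\gamma_j\ll h(1)\Lambda^j$. Hence
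\[
M_1(m)=q^m\sum_{j=0}^{k-1}\gamma_j\binom{m+k-1-j}{k-1-j}=C_\ell h(1)q^mn^{k-1}\Big(1+O\Big(\frac{\Lambda+\deg R}n\Big)\Big).
\]

Now let $a\ne1$ be constant. If $\ell=2$, then $F_a(u)=F_1(-u)$ and $\tau_a=(-1)^{\deg R}$. As $n$ is even, this class doubles the contribution of $a=1$.

If $\ell$ is odd, then $t_a(w)=k$ when $\ell\mid\deg w$, and $t_a(w)=-1$ otherwise. The poles of $F_a$ on $|y|=1$ are simple and lie at the points $\zeta\in\mu_\ell\setminus\{1\}$. For $W=\varnothing$ each contributes $O(q^m)$ to $M_a(m)$, by \eqref{first}. Removing the local factors at $W$, we find that in general the pole at $\zeta$ contributes
\[
\ll q^mh(1)\prod_{\substack{w\in W\\ \ell\nmid\deg w}}\frac{1+k/|w|}{\big|1-\zeta^{\deg w}/|w|\big|}\ll q^mh(1)\exp\Big(\sum_{\substack{d\le\Lambda\\ \ell\nmid d}}\frac{k+\re\zeta^d}{d}\Big)\ll q^mh(1)\Lambda^{k-1}.
\]
Here we used that the numerators $k+\re\zeta^d$ are nonnegative and sum to $k^2-1=\ell(k-1)$ over a period. Since $\Lambda^{k-1}\le\Lambda n^{k-2}$ and $|\tau_a|\le\tau_1$, these terms fit into the stated error.
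\end{proof}

With $W=\varnothing$, Lemmas \ref{lem:half} and \ref{lem:main} give $|\CF_n|=C_\ell'q^nn^{k-1}(1+O(1/n))$, uniformly in $q$. From now on $n$ is large in terms of $\ell$. We put
\[
P(R,z)=N(n;R,z)/|\CF_n|,\qquad P(R)=\sum_{z\in\mu_\ell^U}P(R,z).
\]
Combining \eqref{dual}, the same two lemmas and \eqref{mertens}, we obtain, for $\Lambda\le n$ and $\deg R\le n$,
\begin{equation}\label{master}
P(R,z)=\ell^{-|U|}p(R)\Big(1+O\Big(\frac{\Lambda+\deg R}n+\ell^{|U|}\Omega q^{-(1/2-\eta)m}\Big)\Big).
\end{equation}

\subsection{Every pattern}

\begin{proof}[Proof of Theorem \ref{thm:every}]
(a) Take $\eta=\varepsilon/10$. The hypothesis on $\Delta=\deg\CV$ gives $\Lambda\ll\log n$ and $\log\Omega\ll(n\log q)^{1-\varepsilon^2/400}$. In particular $\Omega\ll q^{\eta n}$. Also $(1/2-\eta)m\ge(1/2-\eta-\varepsilon/2)n$. The last term in \eqref{master} is therefore $O(q^{-3\varepsilon n/10})=O(1/n)$. Summing over the $z$ that equal $1$ exactly on $\CV_S$ proves (a).

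(b) Let $d=\lceil2\log_qn\rceil$. The polynomial $X^{q^d}+X-1$ is separable, and its roots lie in $\F_{q^{2d}}$. It thus has at least $q^d/(2d)\ge n^2/(2d)$ irreducible factors, each of degree at most $2d$. For large $n$ we can choose a set $\CV_S$ of these places with $n^\ell q^{n/2}\le\ell^{|\CV_S|}<\ell n^\ell q^{n/2}$. Its degree is $O_q(n\log n)$.

Let $\phi\in\F_q[X]$ be monic and irreducible of degree $n/2>2d$, and put
\[
a=\phi(1-X)/\phi(X).
\]
If $\alpha$ is a root of $X^{q^d}+X-1$, then $\phi(1-\alpha)=\phi(\alpha)^{q^d}\ne0$. Hence $a(\alpha)=\phi(\alpha)^{q^d-1}$, which is an $\ell$th power in $\F_q(\alpha)$ because $\ell\mid q-1$. So every place of $\CV_S$ splits in $K(a^{1/\ell})$.

The character $\chi_a$ has conductor of degree $n$ unless $\phi(1-X)$ is a multiple of $\phi(X)$. In that case $\beta\mapsto1-\beta$ acts on the roots of $\phi$ as a power of Frobenius of order two. This forces $4\mid n$ and $\beta^{q^{n/4}}=1-\beta$, so it excludes at most $q^{n/4}$ polynomials $\phi$. Each conductor arises from at most two $\phi$. We conclude that
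\[
N(n;\varnothing,\CV_S,\varnothing)\gg q^{n/2}/n.
\]
On the other hand, $|\CF_n|\prod_{v\in\CV_S}c_v\ll q^nn^{\ell-2}\ell^{-|\CV_S|}\le q^{n/2}/n^2$.
\end{proof}

For odd $\ell$, the fields in this proof are dihedral extensions of $\F_q(X^2-X)$.

\subsection{Almost every pattern}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
If $|v|\ge k^2$, every value of $Y_v$ has probability at most $1/\ell$. Only boundedly many places have $|v|<k^2$, so every atom of $\nu_W$ has mass $O(\ell^{-|W|})$. By \eqref{crude}, the patterns that actually occur have total $\nu_W$-mass $O(n^{\ell-2}q^n\ell^{-|W|})$. This is the lower bound.

For the upper bound, assume $A\Lambda\log n\le s$ with $A$ large, and note that $s\le n$. We let $R$ run over the subsets of $W$, with $U=W\setminus R$.

\emph{Step 1: the ramified set.} Summing \eqref{dual} over $z$ leaves only the constant classes:
\[
|\CF_n|P(R)=\sum_{a\text{ constant}}\tau_aS_a(m).
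\]
For these classes we have $\CL_a\ll\Lambda^k$ on the circle $|u|=\rho/q$. So $F_a\ll\Lambda^{O(1)}$ there, by \eqref{first} and \eqref{mertens}. It follows that
\[
S_a(m)=M_a(m)+O\big(q^m\Lambda^{O(1)}e^{-m/(4\Lambda)}\big).
\]
If $\deg R\le n/2$, then $e^{-m/(4\Lambda)}\le n^{-A/8}$. For large $A$, Lemma \ref{lem:main} and \eqref{mertens} now give
\[
P(R)=p(R)\Big(1+O\Big(\frac{\Lambda+\deg R}n\Big)\Big)\qquad(\deg R\le n/2).
\]
By \eqref{mertens}, $\sum_Rp(R)\deg R\ll\Lambda$. Both $P$ and $p$ have total mass one, so Markov's inequality yields
\begin{equation}\label{ramified}
\sum_R|P(R)-p(R)|=2\sum_R\max\{0,p(R)-P(R)\}\ll\frac\Lambda n,\qquad\sum_{\deg R>s/2}P(R)\ll\frac\Lambda s.
\end{equation}
It remains to show that
\begin{equation}\label{goal}
\sum_{\deg R\le s/2}\ \sum_z\big|P(R,z)-\ell^{-|U|}P(R)\big|\ll\frac1n.
\end{equation}

\emph{Step 2: discarding conductors with many prime factors.} Let $r=\lceil\ell\log_2n\rceil$. Call $\chi$ \emph{good} if at most $r$ places outside $W$ ramify. By \eqref{crude} with $j=2$, the remaining characters form a proportion $O(2^{-r}n^k)=O(1/n)$ of $\CF_n$. Their contribution to \eqref{goal} is at most twice this proportion.

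\emph{Step 3: the Frobenius elements.} Let $N^*(R,z)$ count the good characters with pattern $(R,z)$, and let $\overline N{}^*(R)$ be its mean over $z$. By Proposition \ref{prop:dual},
\[
N^*(R,z)-\overline N{}^*(R)=\ell^{-|U|}\sum_{a\text{ not constant}}z^a\beta_a,\qquad\beta_a=\tau_a\sum_{j\le r}S_a(m,j).
\]
Since $2k\le q^{2\Lambda}$, Lemma \ref{lem:few} gives $\beta_a\ll k^{|R|}nq^{3\Lambda r+m/2}$. Each character of $\mu_\ell^U$ occurs for at most $\ell$ classes $a$. So Parseval's identity gives
\[
\sum_z|N^*(R,z)-\overline N{}^*(R)|^2\le\ell^2\max_a|\beta_a|^2,
\]
the maximum being over nonconstant $a$. By the Cauchy--Schwarz inequality and $\ell^{|U|}\le q^{n-s}$,
\[
\sum_z|N^*(R,z)-\overline N{}^*(R)|\ll nq^{n-s/2+3\Lambda r}\,k^{|R|}q^{-(\deg R)/2}.
\]
Finally,
\[
\sum_{\deg R\le s/2}k^{|R|}q^{-(\deg R)/2}\le q^{s/4}\prod_{w\in W}(1+k/|w|)\ll q^{s/4}\Lambda^k.
\]
As $|\CF_n|\gg q^n$, the good characters contribute $O(n\Lambda^kq^{3\Lambda r-s/4})$ to \eqref{goal}. For large $A$ we have $3\Lambda r\le s/8$, and this is $O(n^{1+k-A/8})=O(1/n)$.
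\end{proof}

\subsection{Splitting types}
Let $d'(n,W)\le d(n,W)$ be the total variation distance when we record only whether each place is ramified, split or inert. For $\ell=2$ the two distances agree. For odd $\ell$ a splitting type carries less information than a Frobenius element, and the natural replacement for $\log\ell$ is
\[
h_\ell=\frac{\log\ell}\ell+\frac{\ell-1}\ell\log\frac\ell{\ell-1}\ \ge\ \frac{\log\ell+2/3}{\ell}.
\]

\begin{prop}\label{prop:types}
Let $\ell$ be odd, let $n\to\infty$, and suppose that $\deg W\le(n\log q)^{1+o(1)}$. Then $d'(n,W)\to0$ if $h_\ell|W|\le\frac1{11}n\log q$, and $d'(n,W)\to1$ if $h_\ell|W|\ge(1+\varepsilon)n\log q$.
\end{prop}

\begin{proof}
In the independent model, the logarithm of the probability of the observed splitting types is a sum of independent variables of bounded variance. Their means tend to $-h_\ell$ as $|v|\to\infty$. By Chebyshev's inequality, all but $o(1)$ of the mass lies on atoms of size $e^{-(h_\ell+o(1))|W|}$ as $|W|\to\infty$. With \eqref{crude}, this proves the second assertion.

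For the first, Theorem \ref{thm:cutoff} lets us assume $|W|\ge n/3$. Step 1 of its proof gives the first estimate in \eqref{ramified} whenever $n\ge A\Lambda\log n$. Here $\Lambda\ll\log n$, so we may restrict to $\deg R\le\sqrt n$, and it suffices to compare with the model in which $R$ has law $P(R)$. Put $N=|U|$, so that $N\to\infty$.

Take $\eta=1/40$. For $B\subseteq U$, sum \eqref{dual} over the $z$ that equal $1$ on $B$. Only the classes in $\CU_B$ survive. By Lemma \ref{lem:half}, the probability that the ramified part of $W$ is $R$ and that all places of $B$ split equals
\begin{equation}\label{sieve}
\ell^{-|B|}P(R)+O\big(k^{|R|}\Omega q^{(1/2+\eta)m-n}\big).
\end{equation}
Let $J$ be the even integer in $[4N/\ell,4N/\ell+2)$, and let $S\subseteq U$. Apply the Bonferroni inequality, using the sets $B\supseteq S$ with $|B\setminus S|<J$. The probability of ramified set $R$ and split set exactly $S$ is then at least
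\[
P(R)\ell^{-|S|}\Big((1-1/\ell)^{N-|S|}-\binom NJ\ell^{-J}\Big),
\]
up to at most $\ell^J(1+1/\ell)^N\ll e^{4h_\ell N}$ errors from \eqref{sieve}. The subtracted term is negligible, because
\[
\binom NJ\ell^{-J}\le(e/4)^{4N/\ell}\le e^{-1.5N/\ell},\qquad(1-1/\ell)^N\ge e^{-1.3N/\ell}.
\]

The sets $S$ with $\big||S|-N/\ell\big|\le N^{2/3}$ carry all but $o(1)$ of the model probability, and there are $e^{(h_\ell+o(1))N}$ of them. Also $\sum_Rk^{|R|}q^{-(\deg R)/2}\le\Omega=q^{o(n)}$ by \eqref{holder}. The errors from \eqref{sieve}, summed over these $S$ and over $R$, thus total at most
\[
e^{(5+o(1))h_\ell|W|}q^{(-1/2+\eta+o(1))n}=o(1),
\]
since $5/11<19/40$. So the actual law dominates the model up to a total deficit $o(1)$, which proves the first assertion.
\end{proof}

\section{Distribution of the number of points on covers}\label{sec:points}

Let $W$ be the set of places of degree one, so that $\Delta=|W|=q+1$ and $\Lambda\le3$. If $r$ of these places ramify, $r_S$ split and $r_I$ are inert, then $\#C(\F_q)=r+\ell r_S$.

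\begin{proof}[Proof of Theorem \ref{thm:points}]
(a) Choose $\eta<1/20$ with $1/(2+\varepsilon)+3\eta\le1/2$. The hypothesis says that $\ell^{q+1}\le q^{n/(2+\varepsilon)}$. In particular $q\ll n\log q$, so $\Omega\ll q^{\eta n}$. By \eqref{master}, every pattern with $r$ ramified places has its model probability up to the factor
\begin{equation}\label{relative}
1+O\Big(\frac{1+r}n+q^{r/2-\eta n}\Big).
\end{equation}
This remains true for $r>n$, when the pattern does not occur.

Fix $j$, and let $\pi_r$ be the model probability that there are $j$ points and $r$ ramified places. If there are nonnegative integers $r_S,r_I$ with $r+\ell r_S=j$ and $r+r_S+r_I=q+1$, then
\[
\pi_r=\Big(\frac q{\ell(q+k)}\Big)^{q+1}\frac{(q+1)!}{r!\,r_S!\,r_I!}\Big(\frac{k\ell}q\Big)^rk^{r_I}.
\]
Otherwise $\pi_r=0$. Increasing $r$ by $\ell$ decreases $r_S$ by $1$ and $r_I$ by $k$. Since $r_Sr_I^k\le(q+1)^\ell$, we get $\pi_{r+\ell}\ll\pi_r\,r!/(r+\ell)!$. Let $r_0$ be the least nonnegative residue of $j$ modulo $\ell$. By induction, $\pi_r\ll\pi_{r_0}c^r/r!$ for some $c=c(\ell)$.

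Summing \eqref{relative} against $\pi_r$ now gives
\[
\Prob(\#C(\F_q)=j)=\sum_r\pi_r+O\Big(\pi_{r_0}\Big(\frac1n+e^{c\sqrt q}q^{-\eta n}\Big)\Big).
\]
Here $e^{c\sqrt q}q^{-\eta n}\ll1/n$, again because $q\ll n\log q$. Since $\pi_{r_0}\le\sum_r\pi_r=\Prob(\sum X_i=j)$ and $n\asymp g$, part (a) follows.

(b) Apply Theorem \ref{thm:cutoff} with $s=n-n_q$, and note that $n_q\le q+1$. If $s\ge A'\log q$ with $A'$ large, then $s\ge3A\log(q+1+s)\ge A\Lambda\log n$, so $d(n,W)\ll1/s$. If $s\le-\ell$, then $n\le q$ and $n^{\ell-2}q^s\le q^{-2}$.
\end{proof}

\begin{thebibliography}{BDF+16}

\bibitem[Alb24]{Alb}
B.~Alberts. Power savings for counting (twisted) abelian extensions of number fields. arXiv:2402.03475.

\bibitem[BSM17]{BSM}
L.~Bary-Soroker and P.~Meisner. On the distribution of the rational points on cyclic covers in the absence of roots of unity. arXiv:1711.04684.

\bibitem[BL14]{BL}
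A.~Bhowmick and T.~H.~L\^e. On primitive elements in finite fields of low characteristic. arXiv:1412.7373.

\bibitem[BCD+18]{BCD}
A.~Bucur, E.~Costa, C.~David, J.~Guerreiro, and D.~Lowry-Duda. Traces, high powers and one level density for families of curves over finite fields. {\em Math. Proc. Cambridge Philos. Soc.}, 165, 2018. arXiv:1610.00164.

\bibitem[BDF+16]{BDF}
A.~Bucur, C.~David, B.~Feigon, N.~Kaplan, M.~Lal\'in, E.~Ozman, and M.~M.~Wood. The distribution of $\F_q$-points on cyclic $\ell$-covers of genus $g$. {\em Int. Math. Res. Not.}, 2016. arXiv:1505.07136.

\bibitem[BDFL10]{BDFL}
A.~Bucur, C.~David, B.~Feigon, and M.~Lal\'in. Statistics for traces of cyclic trigonal curves over finite fields. {\em Int. Math. Res. Not.}, 2010(5):932--967, 2010.

\bibitem[Est28]{Est}
T.~Estermann. On certain functions represented by Dirichlet series. {\em Proc. London Math. Soc. (2)}, 27:435--448, 1928.

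\bibitem[FLN18]{FLN}
C.~Frei, D.~Loughran, and R.~Newton. The Hasse norm principle for abelian extensions. {\em Amer. J. Math.}, 140:1639--1685, 2018.

\bibitem[FW17]{FW}
C.~Frei and M.~Widmer. Average bounds for the $\ell$-torsion in class groups of cyclic extensions. arXiv:1709.09934.

\bibitem[Gor18]{Gor}
O.~Gorodetsky. Mean values of arithmetic functions in short intervals and in arithmetic progressions in the large-degree limit. arXiv:1810.00483.

\bibitem[He26]{He}
J.~He. Equidistribution for abelian extensions of global fields. arXiv:2607.16079.

\bibitem[KR09]{KR}
P.~Kurlberg and Z.~Rudnick. The fluctuations in the number of points on a hyperelliptic curve over a finite field. {\em J. Number Theory}, 129(3):580--587, 2009.

\bibitem[LO12]{LO}
S.~H.~Lee and G.~Oh. On the distribution of cyclic number fields of prime degree. {\em Int. J. Number Theory}, 8, 2012.

\bibitem[LP16]{LP}
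E.~Lubetzky and Y.~Peres. Cutoff on all Ramanujan graphs. {\em Geom. Funct. Anal.}, 26:1190--1216, 2016.

\bibitem[Mei16]{Mei}
P.~Meisner. Number of points on the full moduli space of curves over finite fields. arXiv:1612.04137.

\bibitem[Por20]{Por}
S.~Porritt. Character sums over products of prime polynomials. arXiv:2003.12002.

\bibitem[Ros02]{Ros}
M.~Rosen. {\em Number theory in function fields}. Graduate Texts in Mathematics 210. Springer, 2002.

\bibitem[Woo10]{Woo}
M.~M.~Wood. On the probabilities of local behaviors in abelian field extensions. {\em Compos. Math.}, 146(1):102--128, 2010.

\bibitem[Wri89]{Wri}
D.~J.~Wright. Distribution of discriminants of abelian extensions. {\em Proc. London Math. Soc. (3)}, 58(1):17--50, 1989.

\end{thebibliography}
\end{document}
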